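\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\inv}{^{-1}}
\newcommand{\sidehat}{^{\wedge}}

\title[Locally Unitary Crossed Products]{Locally Unitary Crossed
  Products via Implementing Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an abelian group bundle and $A$ a $C^*$-algebra whose
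spectrum is the unit space of $S$.  Goehle proved that the spectrum of
the crossed product by a locally unitary action of $S$ on $A$ is a
principal $\Sh$-bundle, that this bundle classifies the action up to
exterior equivalence, and that all principal bundles arise from locally
unitary actions.  We give a short proof of all three statements by
regarding the spectrum as the space of unitary representations which
implement the action on a single fibre.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is Goehle's classification of locally unitary
actions of an abelian group bundle $S$ by principal $\Sh$-bundles
\cite[Theorems 4.4, 4.5 and 4.8]{goehle}.  Our aim is to give a simpler
proof under the same hypotheses.  For groups the classification is due
to Phillips and Raeburn \cite{pr}.  Their theory was extended to
continuously varying stabilizers in \cite{rw}, to pointwise unitary
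actions in \cite{or}, and to nonabelian groups in \cite{ew}.  For
general abelian group bundles, the only proof we know of is the one in
\cite{goehle} and in the thesis \cite{thesis}.  That proof identifies a
unitary crossed product with a balanced tensor product, by means of
Renault's disintegration theorem and direct integrals, and then quotes
theorems on the spectrum of such a tensor product and on restriction to
open sets.  The resulting bundles are compared through their transition
functions.  The existence theorem also requires a separate construction
of dual actions and the classification of bundles by sheaf cohomology.

We use none of these steps.  A point of the spectrum of
$A\rtimes_\alpha S$ is a representation $w$ of one fibre of $S$ such
that $\alpha_s=\Ad w_s$.  The topology on these points can be read off
from a fibrewise Fourier transform.  After that, the maps we need are
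given by global formulas and nothing has to be patched.  An exterior
equivalence $c$ gives the bundle isomorphism $w\mapsto cw$, an
isomorphism $\Phi$ gives the exterior equivalence $\Phi(w)w^*$, and a
point $z$ of a principal $S$-bundle gives the representation in which a
character $\omega$ acts as multiplication by $x\mapsto\omega(z/x)$.

The paper has four sections.  Section \ref{sec:bundles} recalls
principal bundles and duality, and Section \ref{sec:crossed} recalls
crossed products and reduces their irreducible representations to the
fibres.  Section \ref{sec:unitary} describes the spectrum and its
charts.  The three theorems are stated and proved in Section
\ref{sec:local}.

Several ingredients are not new.  The charts, and the description of
irreducible representations by implementing unitaries, go back to
\cite{pr}; see also \cite{or}, and \cite{twisted} for a similar
description of the spectrum of an abelian twist.  Lemma \ref{lem:fibre}
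follows from \cite[Proposition 1.2]{mackey}, but we prove it directly by
the usual localization argument.  The algebra and the local unitaries in
the existence theorem are the ones used in \cite{goehle}.  What is
offered here is the shorter route between them.

\section{Principal Bundles and Duality}
\label{sec:bundles}

Throughout, $p:S\to Y$ is a second countable, locally compact Hausdorff
bundle of abelian groups, with unit space $Y$ and Haar system
$\{\lambda^y\}$.  The existence of a Haar system implies that $p$ is
open.  For spaces over $Y$ we write $X_y$ for a fibre, $X|_U$ for the
part over $U\subset Y$, and $X*X'$ for a fibred product.

\begin{definition}
A {\em principal $S$-bundle} is a space $X$ with a continuous map
$q:X\to Y$ and an action of $S_y$ on each $X_y$, such that $Y$ is
covered by open sets $U$ admitting a {\em chart}, that is, a
fibre-preserving equivariant homeomorphism $S|_U\to X|_U$.  An {\em
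isomorphism} of principal bundles is a fibre-preserving equivariant
homeomorphism.
\end{definition}

\begin{remark}
\label{rem:charts}
A continuous fibre-preserving equivariant map $S|_U\to S|_U$ is
multiplication by a continuous section, namely its restriction to $U$.
Conversely, every such multiplication is equivariant.  So these notions
agree with \cite[Definitions 1.2 and 1.3]{goehle}.  The space $X$ is
Hausdorff, since two points either have different images under $q$ or
lie in a common chart.  The charts also show that $X$ is second
countable and locally compact, that $q$ is open, and that the action is
continuous.  For $x,z\in X_y$ let $z/x$ be the element of $S_y$ which
takes $x$ to $z$.  In a chart this is division, so it is continuous on
$X*X$.
\end{remark}

The dual bundle $\hat p:\Sh\to Y$ is the union of the Pontryagin duals
of the groups $S_y$, topologized as the Gelfand spectrum of $C^*(S)$.
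We use the following standard facts.
\begin{enumerate}
\item[(D1)] The Gelfand transforms
$\hat g(\omega)=\int g(s)\omega(s)\,d\lambda^{\hat p(\omega)}(s)$ of the
functions $g\in C_c(S)$ are dense in $C_0(\Sh)$ \cite[Section 3]{mrw}.
\item[(D2)] $\Sh$ is a second countable, locally compact Hausdorff group
bundle with unit space $Y$, its fibres have their usual topologies, and
$(\omega,s)\mapsto\omega(s)$ is continuous on $\Sh*S$
\cite[Proposition 3.3 and Corollary 3.4]{mrw}.
\item[(D3)] $\Sh$ has a Haar system \cite{haar}, and $t\mapsto\hat t$,
where $\hat t(\omega)=\omega(t)$, is an isomorphism of topological group
bundles from $S$ onto the dual of $\Sh$ \cite[Theorem 4]{duality}.
\end{enumerate}
The last of these enters only in Theorem \ref{thm:exist}, whose
statement depends on it.

\section{Group Bundle Crossed Products}
\label{sec:crossed}

Let $A=\Gamma_0(Y,\A)$ be separable, where $\A$ is a continuous
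$C^*$-bundle with fibres $A(y)$; see \cite[Appendix C]{williams}.  If
$y_n\to y$ is a convergent net, $a_n\in A(y_n)$ and $d\in A$, then
$a_n\to d(y)$ in $\A$ exactly when $\|a_n-d(y_n)\|\to0$.

\begin{remark}
\label{rem:test}
Let $r:Z\to Y$ be continuous and let $T_z$ be a linear isometry of
$A(r(z))$ for each $z\in Z$.  Then $(z,a)\mapsto T_za$ is continuous on
$Z*\A$ provided that $z\mapsto T_zd(r(z))$ is continuous for all $d$ in
a set with dense span in $A$.  Indeed, uniform approximation extends the
hypothesis to every $d\in A$, and if $(z_n,a_n)\to(z,d(r(z)))$ then
$\|T_{z_n}a_n-T_{z_n}d(r(z_n))\|\to0$.
\end{remark}

An {\em action} of $S$ on $A$ consists of automorphisms $\alpha_s$ of
$A(p(s))$ such that $\alpha_{st}=\alpha_s\alpha_t$ and
$(s,a)\mapsto\alpha_s(a)$ is continuous.  For $f\in\Gamma_c(S,p^*\A)$
let $f_y\in L^1(S_y,A(y))$ be its restriction to $S_y$.  The usual
twisted convolution and involution on each fibre make
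$\Gamma_c(S,p^*\A)$ a $*$-algebra, normed by
$\|f\|_I=\sup_y\|f_y\|_1$.  The crossed product $A\rtimes_\alpha S$ is
its completion in the largest $C^*$-norm dominated by $\|\cdot\|_I$
\cite[Section 4]{mw}.

The sections $(g\otimes a)(s)=g(s)a(p(s))$, with $g\in C_c(S)$ and
$a\in A$, span a $\|\cdot\|_I$-dense subspace.  This is because a given
$f$ is within $\epsilon$ of some $a\circ p$ near each point of
$\supp f$, and these approximations can be combined by a partition of
unity supported in a fixed compact neighborhood of $\supp f$.  The
restrictions of the $g\otimes a$ span a dense subspace of
$L^1(S_y,A(y))$.

We use one fact about crossed products by groups: the nondegenerate
contractive $*$-representations of $L^1(S_y,A(y))$ are the integrated
forms of the nondegenerate covariant pairs, and this correspondence
respects irreducibility and equivalence
\cite[Proposition 2.40 and Corollary 2.46]{williams}.

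\begin{lemma}
\label{lem:fibre}
The irreducible representations of $A\rtimes_\alpha S$ are exactly those
given by
\begin{equation}
\label{eq:fibre}
L(f)=\int\pi(f(s))V_s\,d\lambda^y(s),
\end{equation}
where $y\in Y$ and $(\pi,V)$ is an irreducible covariant pair for
$(A(y),S_y,\alpha)$.  Two of them are equivalent if and only if they
have the same $y$ and equivalent pairs.
\end{lemma}

\begin{proof}
For $\varphi\in C_b(Y)$ put $(\varphi f)(s)=\varphi(p(s))f(s)$.  This
operation commutes with convolution on either side, and
$(\varphi f)^*=\bar\varphi f^*$.  Let $L$ be irreducible.  If
$|\varphi|\le1$ and $\varphi'=(1-|\varphi|^2)^{1/2}$, then expanding the
inner products gives
\[
\Big\|\sum_kL(\varphi f_k)\xi_k\Big\|^2+
\Big\|\sum_kL(\varphi'f_k)\xi_k\Big\|^2=\Big\|\sum_kL(f_k)\xi_k\Big\|^2.
\]
So $L(f)\xi\mapsto L(\varphi f)\xi$ defines a bounded operator.  It
commutes with $L$ and is therefore a scalar.  These scalars form a
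character of $C_0(Y)$, which is nonzero because $\varphi f=f$ when
$\varphi=1$ on $p(\supp f)$.  Hence there is a unique $y$, depending
only on the class of $L$, such that $L(\varphi f)=\varphi(y)L(f)$ for
all $\varphi\in C_0(Y)$.  When $0\le\varphi\le1=\varphi(y)$ we get
\[
\|L(f)\|\le\|\varphi f\|_I\le\sup\{\|f_{y'}\|_1:y'\in\supp\varphi\}.
\]
The function $y'\mapsto\|f_{y'}\|_1$ is continuous, so shrinking
$\supp\varphi$ yields $\|L(f)\|\le\|f_y\|_1$.  Thus $L$ factors through
a contractive representation of $L^1(S_y,A(y))$.  Since $f\mapsto f_y$
is a contractive $*$-homomorphism with dense range, all the assertions
now follow from the fact quoted above.
\end{proof}

\begin{remark}
In \cite{goehle} the universal norm is described through covariant
representations.  We need only that it is dominated by $\|\cdot\|_I$ and
that the representations \eqref{eq:fibre} are bounded for it.  Both hold
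for either definition, so we do not rely on the theorem that the two
definitions agree.
\end{remark}

The following observation will take care of the continuity questions in
the existence theorem.

\begin{lemma}
\label{lem:compact}
Let $X$ be a principal $S$-bundle and $r:Z\to Y$ a continuous map.  Let
$F(z,x)$ be a continuous function on $Z*X$ which vanishes for $x$
outside a fixed compact set.  If $z_n\to z$, then there is an
$a'\in C_c(X)$ extending $F(z,\cdot)$ such that
\[
\sup\{|F(z_n,x)-a'(x)|:x\in X_{r(z_n)}\}\to0.
\]
\end{lemma}

\begin{proof}
Take any extension $a'\in C_c(X)$, using Tietze's theorem.  If the
conclusion fails, then along a subnet there are $x_n$ with
$|F(z_n,x_n)-a'(x_n)|\ge\epsilon>0$.  These points lie in a compact set,
and a cluster point $x\in X_{r(z)}$ satisfies $F(z,x)\ne a'(x)$, a
contradiction.
\end{proof}

\begin{example}
\label{ex:lt}
Since $q$ is open, $C_0(X)$ is the section algebra of a continuous
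$C^*$-bundle with fibres $C_0(X_y)$.  The maps
$\lt_s(a)(x)=a(s\inv x)$ form an action of $S$.  For continuity, use
Remark \ref{rem:test} and apply Lemma \ref{lem:compact} to
$F(s,x)=a(s\inv x)$, with $a\in C_c(X)$ and $Z$ a compact neighborhood
in $S$.
\end{example}

\section{Unitary Implementations}
\label{sec:unitary}

For any $C^*$-algebra $B$, the sets $\{\rho:\rho(b)\ne0\}$ with $b\in B$
form a base for the topology of $\widehat B$, and the functions
$\rho\mapsto\|\rho(b)\|$ are lower semicontinuous
\cite[Chapter 3]{dixmier}.

From now on $A$ is a separable $C^*$-algebra with Hausdorff spectrum
$Y$.  Such an algebra is the section algebra of a continuous
$C^*$-bundle whose fibres are its primitive quotients, and these are
elementary \cite[Sections 3.3, 4.7 and 10.5]{dixmier}.  We therefore
write $A(y)=\K(H_y)$, so that the unitary multipliers of $A(y)$ are the
unitary operators on $H_y$.

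\begin{definition}
Given an action $\alpha$ of $S$ on $A$, let $P_\alpha(y)$ be the set of
strongly continuous unitary representations $w$ of $S_y$ on $H_y$ such
that $\alpha_s=\Ad w_s$ for all $s\in S_y$.  Let $P_\alpha$ be the
disjoint union of these sets.  We call $\alpha$ {\em pointwise unitary}
if none of them is empty.  For $w\in P_\alpha(y)$ and $\omega\in\Sh_y$
put
\[
(\omega w)_s=\omega(s)w_s,\qquad
\rho_w(f)=\int f(s)w_s\,d\lambda^y(s).
\]
\end{definition}

\begin{prop}
\label{prop:points}
Suppose $\alpha$ is pointwise unitary.  Then $\Sh_y$ acts freely and
transitively on $P_\alpha(y)$, and $w\mapsto[\rho_w]$ is a bijection of
$P_\alpha$ onto $(A\rtimes_\alpha S)\sidehat$.
\end{prop}

\begin{proof}
If $w,w'\in P_\alpha(y)$, then $w_s^*w'_s$ commutes with $\K(H_y)$ and
so is a scalar $\omega(s)$.  Since $w$ and $w'$ are continuous
representations, $\omega$ is a continuous character.  It is the only one
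with $w'=\omega w$.

Each pair $(\id,w)$ is irreducible, and an operator intertwining
$(\id,w)$ and $(\id,w')$ is a scalar.  By Lemma \ref{lem:fibre} our map
is well defined and injective.  Now let $(\pi,V)$ be an irreducible
covariant pair at $y$, and choose $w\in P_\alpha(y)$.  The unitary
$V_s\bar\pi(w_s)^*$ commutes with $\pi$ by covariance.  It also commutes
with every $V_t$, because $S_y$ is abelian and
\[
V_t\bar\pi(w_s)V_t^*=\bar\pi(w_tw_sw_t^*)=\bar\pi(w_s).
\]
Hence $V_s$ is a scalar multiple of $\bar\pi(w_s)$, and so $\pi$ itself
is irreducible.  Up to equivalence $\pi=\id$, and then
$V\in P_\alpha(y)$.
\end{proof}

We identify $P_\alpha$ with $(A\rtimes_\alpha S)\sidehat$ and give it
the topology of the spectrum.  To compute this topology we need
implementations which vary continuously with the fibre.

\begin{definition}
Let $U\subset Y$ be open.  A family of unitaries $u_s$ on $H_{p(s)}$,
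indexed by $s\in S|_U$, is {\em continuous} if $(s,a)\mapsto u_sa$ is
continuous on $S|_U*\A$.  It {\em implements $\alpha$ over $U$} if, in
addition, $u_{st}=u_su_t$ and $\alpha_s=\Ad u_s$.
\end{definition}

Continuity of a family is a local property.  It passes to pointwise
products and implies strong continuity on each $S_y$.  If $u$ is
continuous and multiplicative, then $u_s^*a=u_{s\inv}a$,
$au_s=(u_s^*a^*)^*$ and $au_s^*=(u_sa^*)^*$ are also continuous in
$(s,a)$.

\begin{prop}
\label{prop:chart}
Suppose $\alpha$ is pointwise unitary and $u$ implements $\alpha$ over
$U$.  Then
\[
\psi_u(\omega)=\omega u|_{S_{\hat p(\omega)}}
\]
is an equivariant homeomorphism of $\Sh|_U$ onto $P_\alpha|_U$, and
$P_\alpha|_U$ is open in $P_\alpha$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:points}, $\psi_u$ is an equivariant bijection
onto $P_\alpha|_U$.  We show that it is continuous and open as a map
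into $P_\alpha$.  For $h\in\Gamma_c(S,p^*\A)$ define
\[
\hat h(\omega)=\int h(s)\omega(s)\,d\lambda^{\hat p(\omega)}(s)
\in A(\hat p(\omega)).
\]
Then $\|\hat h(\omega)\|\le\|h\|_I$ and
$(g\otimes a)\sidehat(\omega)=\hat g(\omega)a(\hat p(\omega))$.  So
$\omega\mapsto\|\hat h(\omega)\|$ is continuous when $h$ is a sum of
elementary tensors, and hence, by uniform approximation, for all $h$.
If $f\in\Gamma_c(S,p^*\A)$ has its support in $S|_U$, then
$(fu)(s)=f(s)u_s$ extends by zero to a section of the same kind, and
\begin{equation}
\label{eq:fourier}
\rho_{\psi_u(\omega)}(f)=(fu)\sidehat(\omega).
\end{equation}

It follows that $\omega\mapsto\|\rho_{\psi_u(\omega)}(f)\|$ is
continuous for such $f$.  The same is true for any $f$, since we may
multiply $f$ by a function in $C_c(U)$ equal to $1$ near a given point.
By density it is true for every element of $A\rtimes_\alpha S$.  The
preimages of the basic open sets are therefore open, and $\psi_u$ is
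continuous.

Next let $W\subset\Sh|_U$ be open and $\omega_0\in W$.  By (D1) there is
a $g\in C_c(S)$ with $|\hat g(\omega_0)|>1$ and $|\hat g|<1$ off $W$.
Choose $a\in A$ with compact support in $U$ and
$\|a\|=\|a(\hat p(\omega_0))\|=1$.  Let $f(s)=g(s)a(p(s))u_s^*$,
extended by zero.  Then $\rho_w(f)=0$ for $w\notin P_\alpha|_U$, while
\eqref{eq:fourier} gives
\[
\|\rho_{\psi_u(\omega)}(f)\|=|\hat g(\omega)|\,\|a(\hat p(\omega))\|.
\]
Thus the open set $\{w:\|\rho_w(f)\|>1\}$ contains $\psi_u(\omega_0)$
and lies in $\psi_u(W)$.  Hence $\psi_u(W)$ is open.
\end{proof}

\section{Locally Unitary Actions}
\label{sec:local}

\begin{definition}
An action $\alpha$ is {\em locally unitary} if $Y$ is covered by open
sets over which $\alpha$ can be implemented.  An {\em exterior
equivalence} from $\alpha$ to an action $\beta$ is a continuous family
of unitaries $\{c_s\}_{s\in S}$ such that
\[
c_{st}=c_s\bar\alpha_s(c_t)\quad\text{and}\quad
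\beta_s=\Ad c_s\circ\alpha_s,
\]
where $\bar\alpha_s$ is the extension of $\alpha_s$ to multipliers.
\end{definition}

\subsection{Characterization}

The first of the three theorems is now a matter of collecting the
charts.

\begin{theorem}[{\cite[Theorem 4.4]{goehle}}]
\label{thm:bundle}
Let $A$ have Hausdorff spectrum $Y$, and let $\alpha$ be a locally
unitary action of $S$ on $A$, implemented by $u^i$ over the members
$U_i$ of an open cover.  Then $(A\rtimes_\alpha S)\sidehat$ is a
principal $\Sh$-bundle with charts $\psi_i=\psi_{u^i}$.  In particular
it is locally compact Hausdorff.  The formula
\[
\gamma_{ij}(p(s))(s)1=(u^i_s)^*u^j_s
\]
defines continuous sections $\gamma_{ij}$ of $\Sh$ over $U_i\cap U_j$,
and $\psi_i\inv\psi_j(\omega)=\gamma_{ij}(\hat p(\omega))\omega$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:chart} the sets $P_\alpha|_{U_i}$ form an open
cover of $P_\alpha$.  On each of them the projection to $Y$ is the
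continuous map $\hat p\circ\psi_i\inv$, and $\psi_i$ is a chart.  By
Remark \ref{rem:charts}, $\psi_i\inv\psi_j$ is multiplication by a
continuous section $\gamma_{ij}$.  Evaluating at the trivial character
of $S_y$ gives $u^j|_{S_y}=\gamma_{ij}(y)u^i|_{S_y}$, which is the
stated formula.
\end{proof}

We prove the second theorem in a slightly more precise form, which
matches individual equivalences with individual isomorphisms.

\begin{theorem}[{cf.\ \cite[Theorem 4.5]{goehle}}]
\label{thm:unique}
Let $A$ have Hausdorff spectrum $Y$, and let $\alpha$ and $\beta$ be
locally unitary actions of $S$ on $A$.  The formula
\begin{equation}
\label{eq:dictionary}
\Phi(w)_s=c_sw_s
\end{equation}
gives a bijection between exterior equivalences $c$ from $\alpha$ to
$\beta$ and isomorphisms $\Phi:P_\alpha\to P_\beta$.  In particular, the
principal $\Sh$-bundles $(A\rtimes_\alpha S)\sidehat$ and
$(A\rtimes_\beta S)\sidehat$ are isomorphic exactly when $\alpha$ and
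$\beta$ are exterior equivalent.
\end{theorem}

\begin{proof}
If $w\in P_\alpha(y)$ and $\{c_s\}$ is any family of unitaries, then for
$s,t\in S_y$
\[
(c_sw_s)(c_tw_t)=c_s\bar\alpha_s(c_t)w_{st}
\quad\text{and}\quad
\Ad(c_sw_s)=\Ad c_s\circ\alpha_s.
\]
So $c$ satisfies the two identities of an exterior equivalence on $S_y$
if and only if $cw$ is multiplicative and $\Ad(c_sw_s)=\beta_s$.

Let $c$ be an exterior equivalence.  Then \eqref{eq:dictionary} defines
a map $\Phi:P_\alpha\to P_\beta$.  If $u$ implements $\alpha$ over $U$,
then $cu$ implements $\beta$ over $U$ and $\Phi\circ\psi_u=\psi_{cu}$.
Thus $\Phi$ takes charts to charts and is an isomorphism.

Conversely, let $\Phi$ be an isomorphism, and put $c_s=\Phi(w)_sw_s^*$
for any $w\in P_\alpha(p(s))$.  Replacing $w$ by $\omega w$ does not
change $c_s$, since $\Phi$ is equivariant.  So $c$ is well defined and
is the only family satisfying \eqref{eq:dictionary}.  It satisfies the
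two identities by the first paragraph.  For continuity, take $u$ and $v$
implementing $\alpha$ and $\beta$ over a common neighborhood $U$ of a
given point.  By Remark \ref{rem:charts}, $\psi_v\inv\Phi\psi_u$ is
multiplication by a continuous section $\tau$.  Hence
$c_s=\tau(p(s))(s)\,v_su_s^*$ on $S|_U$, and this is continuous by (D2).
\end{proof}

\begin{corr}
The class of $\{\gamma_{ij}\}$ in the first \v Cech cohomology group of
the sheaf of continuous sections of $\Sh$ is a complete invariant for
exterior equivalence of locally unitary actions of $S$ on $A$.
\end{corr}

\begin{proof}
Let $\gamma_{ij}$ and $\eta_{ij}$ be the transition functions for
$\alpha$ and $\beta$ on a common cover.  In these charts an isomorphism
$P_\alpha\to P_\beta$ is the same thing as a family of continuous
sections $\tau_i$ with $\tau_i\gamma_{ij}=\eta_{ij}\tau_j$.  Now apply
Theorem \ref{thm:unique}.
\end{proof}

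\subsection{Existence}

It remains to realize a given bundle.  By (D3) we may interchange the
roles of $S$ and $\Sh$, so we start from a principal $S$-bundle and
construct an action of $\Sh$.

\begin{theorem}[{\cite[Theorem 4.8]{goehle}}]
\label{thm:exist}
Let $X$ be a principal $S$-bundle and $B=C_0(X)\rtimes_{\lt}S$.  Then
$B$ has Hausdorff spectrum $Y$ and fibres $C_0(X_y)\rtimes S_y$.  The
formula
\[
\widehat{\lt}_\omega(f)(s,x)=\overline{\omega(s)}f(s,x),
\qquad\omega\in\Sh_y,\quad f\in C_c(S_y\times X_y),
\]
defines a locally unitary action of $\Sh$ on $B$, and
$(B\rtimes\Sh)\sidehat$ is isomorphic to $X$ as a principal $S$-bundle.
\end{theorem}

We first find the spectrum of $B$.  This algebra is separable, and the
elements $g\otimes a$ with $g\in C_c(S)$ and $a\in C_c(X)$ span a dense
subspace.  Let $\mu^y$ be the image of $\lambda^y$ under $s\mapsto sx$,
which does not depend on the choice of $x\in X_y$.  On
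$H_y=L^2(X_y,\mu^y)$ define
\begin{equation}
\label{eq:pi}
(\pi_y(f)\xi)(x)=\int f(s,x)\xi(s\inv x)\,d\lambda^y(s).
\end{equation}
Since $X_y\cong S_y$ as an $S_y$-space, the Stone--von Neumann theorem
\cite[Theorem 4.24]{williams} says that \eqref{eq:pi} gives an
isomorphism of $C_0(X_y)\rtimes S_y$ onto $\K(H_y)$.  We also write
$\pi_y$ for the representation of $B$ obtained by first restricting to
the fibre.

\begin{prop}
\label{prop:spec}
The map $y\mapsto[\pi_y]$ is a homeomorphism of $Y$ onto $\widehat B$.
\end{prop}

\begin{proof}
The map is a bijection by Lemma \ref{lem:fibre}.  It is open, because
the image of an open set $U$ is the union of the sets
$\{\rho:\rho(f)\neq0\}$ over all $f$ supported in $S|_U$.

For $F\in C_c(S*X)$ the function
$y\mapsto\iint F\,d\lambda^y\,d\mu^y$ is continuous.  When
$F(s,x)=g(s)a(x)$ this is seen in a chart, and the general case follows
by Stone--Weierstrass approximation with supports in a fixed compact
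set.  So for $\xi,\eta\in C_c(X)$ the coefficient
\[
y\mapsto\big\langle\pi_y(b)\,\xi|_{X_y},\,\eta|_{X_y}\big\rangle
\]
is continuous when $b=g\otimes a$.  The norms of $\xi|_{X_y}$ and
$\eta|_{X_y}$ are bounded in $y$, so it is continuous for all $b\in B$.
Now $\pi_y(b)\ne0$ exactly when one of these coefficients is nonzero at
$y$.  Hence $\{y:\pi_y(b)\ne0\}$ is open, and the map is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:spec}, $B$ has spectrum $Y$, and we may take
$B(y)=\K(H_y)$ and $b(y)=\pi_y(b)$.  For $z\in X_y$ define a strongly
continuous unitary representation $w^z$ of $\Sh_y$ on $H_y$ by
\[
(w^z_\omega\xi)(x)=\omega(z/x)\xi(x).
\]
From $z/(s\inv x)=s(z/x)$ and $(tz)/x=t(z/x)$ we obtain
\begin{equation}
\label{eq:weyl}
w^z_\omega\pi_y(f)(w^z_\omega)^*=\pi_y(\widehat{\lt}_\omega(f))
\quad\text{and}\quad w^{tz}=\hat t\,w^z.
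\end{equation}
In particular $\widehat{\lt}_\omega$ extends to the automorphism
$\Ad w^z_\omega$ of $B(y)$.

Let $\theta:S|_U\to X|_U$ be a chart, and put
$u_\omega=w^{\theta(y)}_\omega$ for $y\in U$ and $\omega\in\Sh_y$.  We
claim that the family $u$ is continuous.  By Remark \ref{rem:test} it is
enough to test it on $g\otimes a$ with $a\in C_c(X)$.  Let
$\omega_n\to\omega$ in $\Sh|_U$, with base points $y_n\to y$.  Apply
Lemma \ref{lem:compact} to the function
$F(\chi,x)=\chi\big(\theta(q(x))/x\big)a(x)$ on $\Sh|_U*X$ to get
$a'\in C_c(X)$.  Then $u_\omega\pi_y(g\otimes a)=\pi_y(g\otimes a')$,
and by \eqref{eq:pi}
\[
\|u_{\omega_n}\pi_{y_n}(g\otimes a)-\pi_{y_n}(g\otimes a')\|
\le\|g\|_I\sup_{x\in X_{y_n}}|F(\omega_n,x)-a'(x)|\to0.
\]
This proves the claim.

As $u$ is continuous and multiplicative,
$\widehat{\lt}_\omega(b)=u_\omega bu_\omega^*$ is continuous in
$(\omega,b)$ over $U$.  The sets $U$ cover $Y$, so $\widehat{\lt}$ is an
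action and is locally unitary.  By Theorem \ref{thm:bundle} and (D3),
$P_{\widehat{\lt}}=(B\rtimes\Sh)\sidehat$ is a principal $S$-bundle with
charts $t\mapsto\psi_u(\hat t)$.  Finally, \eqref{eq:weyl} shows that
$z\mapsto w^z$ maps $X$ into $P_{\widehat{\lt}}$ and that
\[
w^{\theta(t)}=\hat t\,w^{\theta(p(t))}=\psi_u(\hat t)
\qquad(t\in S|_U).
\]
This map takes charts to charts, so it is an isomorphism.
\end{proof}

\begin{remark}
The formula displayed in the statement of \cite[Theorem 4.8]{goehle} has
$\omega(s)$ in place of $\overline{\omega(s)}$.  We have used the
convention of its proof and of \cite[Proposition 4.12]{goehle}.  For the
other convention, replace $w^z_\omega$ by its adjoint and identify $S$
with the dual of $\Sh$ through $t\mapsto\hat t\inv$.  The argument is
otherwise the same.
\end{remark}

\begin{thebibliography}{99}

\bibitem{dixmier}
J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

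\bibitem{ew}
S.~Echterhoff and D.~P. Williams, \emph{Locally inner actions on
$C_0(X)$-algebras}, J. Operator Theory \textbf{45} (2001), 131--160.

\bibitem{duality}
G.~Goehle, \emph{Group bundle duality}, Illinois J. Math. \textbf{52}
(2008); arXiv:0711.4322.

\bibitem{thesis}
G.~Goehle, \emph{Groupoid crossed products}, Ph.D. thesis, Dartmouth
College, 2009; arXiv:0905.4681.

\bibitem{goehle}
G.~Goehle, \emph{Locally unitary groupoid crossed products},
arXiv:0908.3806.

\bibitem{mackey}
G.~Goehle, \emph{The Mackey machine for crossed products by regular
groupoids.~II}, arXiv:0908.1434.

\bibitem{mrw}
P.~S. Muhly, J.~N. Renault and D.~P. Williams, \emph{Continuous-trace
groupoid $C^*$-algebras.~III}, Trans. Amer. Math. Soc. \textbf{348}
(1996), 3621--3641.

\bibitem{mw}
P.~S. Muhly and D.~P. Williams, \emph{Renault's equivalence theorem for
groupoid crossed products}, NYJM Monographs, vol.~3, 2008.

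\bibitem{or}
D.~Olesen and I.~Raeburn, \emph{Pointwise unitary automorphism groups},
J. Funct. Anal. \textbf{93} (1990), 278--309.

\bibitem{pr}
J.~Phillips and I.~Raeburn, \emph{Crossed products by locally unitary
automorphism groups and principal bundles}, J. Operator Theory
\textbf{11} (1984), 215--241.

\bibitem{rw}
I.~Raeburn and D.~P. Williams, \emph{Crossed products by actions which
are locally unitary on the stabilisers}, J. Funct. Anal. \textbf{81}
(1988), 385--431.

\bibitem{haar}
J.~Renault, \emph{Continuity of the dual Haar measure}, C. R. Math.
Acad. Sci. Paris \textbf{359} (2021); arXiv:2011.12020.

\bibitem{twisted}
J.~Renault, \emph{The $C^*$-algebra of a twisted groupoid extension},
arXiv:2012.02995.

\bibitem{williams}
D.~P. Williams, \emph{Crossed products of $C^*$-algebras}, Mathematical
Surveys and Monographs, vol.~134, American Mathematical Society,
Providence, RI, 2007.

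\end{thebibliography}

\end{document}
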